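\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\bd}{\mathbin{\blacklozenge}}
\newcommand{\wdi}{\mathbin{\lozenge}}

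\begin{document}

\title[Cleft bicomodules for arbitrary coring extensions]
{Cleft bicomodules for arbitrary coring extensions and a Hopf algebroid which is not pure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15, 16T05, 16D90}

\begin{abstract}
B\"ohm and Vercruysse associated a Morita context to a bicomodule of a {\em pure} coring extension, and described its strictness by Galois and normal basis properties. We extend the context and its description to all coring extensions.

For a Galois comodule with the normal basis property we determine exactly when the Weak and the Strong Structure Theorem hold. For a cleft extension by a Hopf algebroid, each of them is equivalent to the purity of the associated coring extension.

Purity can fail. Over any field we construct a $32$-dimensional Hopf algebroid with involutive antipode which is not pure. Its constituent bialgebroids do not satisfy the Fundamental Theorem of Hopf modules.
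\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Doi and Takeuchi \cite{DT}, a comodule algebra of a Hopf algebra is cleft precisely when it is Galois and has the normal basis property. Abuhlail \cite{Abu} and Caenepeel, Vercruysse and Wang \cite{CVW} treated cleft entwining structures by Morita theory. A common framework for these and many other notions of cleftness was given by B\"ohm and Vercruysse in \cite{BV}. Their data are a right extension $(\cD:L)$ of a coring $(\cC:A)$ in the sense of Brzezi\'nski \cite{Brz}, and an $L$-$\cC$ bicomodule $\Sigma$, with $T=\End^\cC(\Sigma)$. To these they associate a Morita context with connecting maps $\bd$ and $\wdi$. Their main result \cite[Theorem 3.6]{BV} says that $\bd$ is surjective if and only if $\Sigma$ is a Galois comodule and a direct summand of some $(T\ot_L\cD)^s$, and it describes strictness similarly. They deduce that $\Hom^\cC(\Sigma,-)$ is then fully faithful (the {\em Weak Structure Theorem}), and give a sufficient condition for it to be an equivalence (the {\em Strong Structure Theorem}).

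All this is proven for {\em pure} coring extensions. The assumption is also kept in the sequel \cite{BV2}, where surjectivity of the connecting map is relaxed with the help of firm rings. It was introduced in the corrected version of \cite[Theorem 2.6]{Brz}, in order to obtain a functor $\cM^\cC\to\cM^\cD$. For the same reason, the isomorphism between the comodule categories of the two bialgebroids in a Hopf algebroid had to be restricted to pure Hopf algebroids \cite[Theorem 2.5]{BB}. The Fundamental Theorem of Hopf modules \cite[Theorem 4.2]{Bo} needed a similar correction. Purity holds under flatness or coseparability assumptions, and in all examples known to the authors of \cite{BB} and \cite{BV}. Whether it holds for every Hopf algebroid was left open there, and we have found no answer in the later literature. The recent Galois theory and cleft extension theory of Han and Schauenburg \cite{HS1,HS2} dispenses with antipodes, but uses flatness.

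The aim of this paper is to decide which results of \cite{BV} depend on purity. In Section \ref{sec:U} we form the cotensor product $M\Box_\cC\cC$ in the category of $\cD$-comodules, rather than in that of modules. This familiar device gives a functor $U:\cM^\cC\to\cM^\cD$ for any coring extension. In Section \ref{sec:Morita} we use it to define the Morita context in general. Our first main result, Theorem \ref{thm:main}, is the theorem of B\"ohm and Vercruysse {\em without any hypothesis}, with $U\Sigma$ in place of $\Sigma$. If $\Sigma$ itself carries a compatible $\cD$-coaction, as it must for the original statement to make sense, then that statement holds unchanged (Theorem \ref{thm:compatible}).

For the comodules characterized in Theorem \ref{thm:compatible}, Section \ref{sec:str} gives necessary and sufficient conditions for both structure theorems. The weak one holds if and only if the extension comes from a functor $\cM^\cC\to\cM^\cD$ which commutes with the forgetful functors. In the case of a strict context, the strong one holds if and only if in addition
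$$
T\,\epsilon_\cD(\cD)\,T=T .
$$
Even for pure extensions, this improves on the sufficient condition of \cite[Theorem 4.6]{BV}. Section \ref{sec:cleft} specializes these results to cleft bicomodules.

It remains to ask whether the Weak Structure Theorem can actually fail, above all in the motivating case of Hopf algebroids. This is settled in Section \ref{sec:ex}. A cleft extension by any Hopf algebroid gives a cleft bicomodule, and for it purity is {\em necessary} as well as sufficient for the structure theorems (Theorem \ref{thm:hgd}). Our second main result, Theorem \ref{thm:nonpure}, is a Hopf algebroid over the Kronecker algebra, with total algebra $M_4(k)\times M_4(k)$, whose right bialgebroid has a non-zero Hopf module without non-zero coinvariants. So the unrestricted forms of the statements in \cite{Brz}, \cite{BB} and \cite{Bo} recalled above are false.

\bigskip

{\bf Notational conventions.} We work with associative unital algebras over a commutative ring $k$. Categories of right modules and right comodules are denoted by $\cM_A$ and $\cM^\cC$. Throughout, an $L$-coring $\cD$ is a {\em right extension} of an $A$-coring $\cC$. That is, $\cC$ is an $A$-$L$ bimodule with a left $A$-linear right $\cD$-coaction $\tau_\cC$, for which $\Delta_\cC$ is $\cD$-colinear. Sweedler indices are upper ones for $\cC$ and lower ones for $\cD$. We write $\varrho^M(m)=m^{[0]}\ot_A m^{[1]}$ for a $\cC$-coaction and $y\mapsto y_{[0]}\ot_L y_{[1]}$ for a $\cD$-coaction.

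By $\Sigma$ we denote an $L$-$\cC$ bicomodule, that is, a right $\cC$-comodule with an algebra map $L\to T:=\End^\cC(\Sigma)$. We put $\Sigma^*=\Hom_A(\Sigma,A)$. For $N\in\cM_A$, we identify $\Hom_A(\Sigma,N)$ with $\Hom^\cC(\Sigma,N\ot_A\cC)$ via $\phi\mapsto(\phi\ot_A\cC)\circ\varrho^\Sigma$. Following \cite{Wis}, $\Sigma$ is a {\em Galois} comodule if
$$
\can_N:\Hom_A(\Sigma,N)\ot_T\Sigma\to N\ot_A\cC,\qquad \phi\ot_T x\mapsto\phi(x^{[0]})\ot_A x^{[1]}
$$
is bijective for all $N$. For bicomodules, direct summands are the same as retracts \cite[Lemma 3.5]{BV}.

\section{A functor associated to a coring extension}\label{sec:U}

For $N\in\cM_A$, the $\cC$-comodule $N\ot_A\cC$ is also a $\cD$-comodule, via $N\ot_A\tau_\cC$. Any $M\in\cM^\cC$ gives a diagram
\begin{equation}\label{eq:fork}
M\xrightarrow{\ \varrho^M\ }M\ot_A\cC\rightrightarrows M\ot_A\cC\ot_A\cC ,
\end{equation}
with parallel arrows $\varrho^M\ot_A\cC$ and $M\ot_A\Delta_\cC$. It is an equalizer both in $\cM^\cC$ and in $\cM_k$. The parallel arrows are $\cD$-colinear, so $M$ has a unique right $L$-action for which $\varrho^M$ is $L$-linear. Every $\cC$-colinear map is $L$-linear for these actions.

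The extension is {\em pure} if \eqref{eq:fork} remains an equalizer under $-\ot_L\cD\ot_L\cD$, for all $M$. We call it {\em functorial} if there is a functor $\cM^\cC\to\cM^\cD$ which commutes with the forgetful functors to $\cM_k$ and takes $(\cC,\Delta_\cC)$ to $(\cC,\tau_\cC)$.

\begin{definition}
Let $Y\in\cM^\cD$ and $M\in\cM^\cC$. A right $L$-linear map $g:Y\to M$ is {\em admissible} if $\varrho^M\circ g$ is $\cD$-colinear.
\end{definition}

\begin{proposition}\label{prop:U}
There are a $k$-linear functor $U:\cM^\cC\to\cM^\cD$ and right $L$-linear maps $u_M:UM\to M$, natural in $M$, with the following properties.
\begin{enumerate}
\item The map $u_M$ is admissible. Any admissible map $g:Y\to M$ is of the form $u_M\circ\widehat g$, for a unique $\widehat g\in\Hom^\cD(Y,UM)$.
\item For $N\in\cM_A$, the map $u_{N\ot_A\cC}$ is an isomorphism of $\cD$-comodules. The functor $U$ takes \eqref{eq:fork} to an equalizer in $\cM^\cD$.
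\item If the extension is pure, then all $u_M$ are bijective. If all $u_M$ are bijective, then the extension is functorial.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{(1)} The category of comodules of any coring is locally presentable \cite{Por}, hence complete. Let $e_M:UM\to M\ot_A\cC$ be the equalizer {\em in $\cM^\cD$} of the parallel arrows in \eqref{eq:fork}. Since \eqref{eq:fork} is an equalizer in $\cM_L$, we have $e_M=\varrho^M\circ u_M$ for a unique $L$-linear map $u_M$. Assertion (1) is the universal property of $e_M$. For a $\cC$-colinear map $f:M\to M'$, the map $f\circ u_M$ is admissible, since $f\ot_A\cC$ is $\cD$-colinear. Define $Uf$ by $u_{M'}\circ Uf=f\circ u_M$. By uniqueness, $U$ is a $k$-linear functor.

\underline{(2)} The $\cC$-coaction $N\ot_A\Delta_\cC$ is $\cD$-colinear and has the $\cD$-colinear retraction $N\ot_A\epsilon_\cC\ot_A\cC$. So a map into $N\ot_A\cC$ is admissible if and only if it is $\cD$-colinear. This proves the first claim. From now on we identify $U(N\ot_A\cC)$ with $N\ot_A\cC$. Then $U\varrho^M=e_M$ and $U$ leaves the parallel arrows unchanged, which proves the second claim.

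\underline{(3)} In the pure case, $M$ has a $\cD$-coaction for which $\varrho^M$ is $\cD$-colinear \cite[Theorem 2.6 (2)]{Brz}. Moreover, $\varrho^M\ot_L\cD$ is injective, because $\cD$ is a retract of the left $L$-module $\cD\ot_L\cD$. Hence a map into $M$ is admissible if and only if it is $\cD$-colinear, and $u_M$ is an isomorphism. For the last claim, transport the coaction of $UM$ along $u_M$.
\end{proof}

In general $u_M$ need not be bijective, since the forgetful functor $\cM^\cD\to\cM_L$ need not preserve equalizers.

\section{Morita theory for arbitrary coring extensions}\label{sec:Morita}

For any $k$-linear functor $X:\cM^\cC\to\cM^\cD$, the comodule $X\Sigma$ is a $T$-$\cD$ bicomodule. We put
$$
\bS:=U\Sigma .
$$
By naturality, $u_\Sigma:\bS\to\Sigma$ is left $T$-linear. Conversely, a $T$-$\cD$ bicomodule $W$ gives a functor
$$
G_W:=\Hom^\cC(\Sigma,-)\ot_T W:\cM^\cC\to\cM^\cD,
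$$
with $G_W\Sigma\cong W$. In particular, we have $V:=\Hom^\cC(\Sigma,-)\ot_L\cD\cong G_{T\ot_L\cD}$. As in \cite{BV}, the two functors $U$ and $V$ determine a Morita context
\begin{equation}\label{eq:context}
\big(\Nat(V,V)^{op},\ \Nat(U,U)^{op},\ \Nat(V,U),\ \Nat(U,V),\ \bd,\ \wdi\big),
\end{equation}
all of whose operations are given by composition. The map $\bd$ takes values in $\Nat(U,U)$, and $\wdi$ in $\Nat(V,V)$. For a pure extension this is the context of \cite[Section 3]{BV}, by Proposition \ref{prop:U} (3).

To describe it explicitly, let $P$ be the $k$-module of left $L$-linear admissible maps $\cD\to\Sigma$, and let
$$
\tQ=\{\,q\in{}_A\Hom_L(\cC,\Sigma^*)\mid c^{(1)}q(c^{(2)})(x)=q(c)(x^{[0]})x^{[1]}\ \ \forall c\in\cC,\ x\in\Sigma\,\}.
$$
For $q\in\tQ$ and $M\in\cM^\cC$, put
$$
\omega^q_M:M\to\Hom^\cC(\Sigma,M),\qquad \omega^q_M(m)(x)=m^{[0]}q(m^{[1]})(x).
$$
The map $\omega^q_M(m)$ is colinear, since $m^{[0]}\ot_A m^{[1]}q(m^{[2]})(x)=m^{[0]}q(m^{[1]})(x^{[0]})\ot_A x^{[1]}$. Clearly $\omega^q_M$ is right $L$-linear and natural in $M$. The next statement extends \cite[Proposition 3.1]{BV}.

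\begin{proposition}\label{prop:explicit}
There are isomorphisms
\begin{align*}
{}_L\Hom_L(\cD,T)&\cong\Nat(V,V), & {}^\cC\End^\cD(\cC)&\cong\Nat(U,U),\\
P&\cong\Nat(V,U), & \tQ&\cong\Nat(U,V).
\end{align*}
The transformations corresponding to $j\in P$ and $q\in\tQ$ are
\begin{equation}\label{eq:J}
f\ot_L d\mapsto Uf\big(\widehat\jmath\,(d)\big)\qquad\text{and}\qquad y\mapsto\omega^q_M\big(u_M(y_{[0]})\big)\ot_L y_{[1]} .
\end{equation}
The units of the two algebras correspond to $\epsilon_\cD(-)1_T$ and $\id_\cC$, and the connecting maps are
\begin{equation}\label{eq:connecting}
(q\bd j)(c)=\omega^q_\cC(c_{[0]})\big(j(c_{[1]})\big),\qquad (j\wdi q)(d)=\omega^q_\Sigma\big(j(d)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be a $k$-linear functor. By the Yoneda argument, natural transformations $\Theta:V\to X$ correspond to maps $p\in{}_L\Hom^\cD(\cD,X\Sigma)$, via $p=\Theta_\Sigma(1_T\ot_L-)$ and $\Theta_M(f\ot_L d)=Xf(p(d))$. For $X=V$, composition with $T\ot_L\epsilon_\cD$ identifies these maps with ${}_L\Hom_L(\cD,T)$. For $X=U$, composition with $u_\Sigma$ identifies them with $P$.

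Since $-\ot_L\cD$ is right adjoint to the forgetful functor, natural transformations $U\to V$ correspond to natural families of right $L$-linear maps $\lambda_M:UM\to\Hom^\cC(\Sigma,M)$. Given such a family, put $q(c)=\epsilon_\cC\circ\lambda_\cC(c)$. Naturality with respect to the maps $\cC\to N\ot_A\cC$, $c\mapsto n\ot_A c$, gives
$$
\lambda_{N\ot_A\cC}(n\ot_A c)(x)=n\ot_A\lambda_\cC(c)(x).
$$
The case $N=A$ shows that $q$ is left $A$-linear. For $y\in UM$ and $m=u_M(y)$, naturality with respect to $\varrho^M$ gives
$$
\varrho^M\big(\lambda_M(y)(x)\big)=m^{[0]}\ot_A\lambda_\cC(m^{[1]})(x).
$$
Applying the counit, we get $\lambda_M(y)(x)=m^{[0]}q(m^{[1]})(x)$. In particular, $\lambda_\cC(c)(x)=c^{(1)}q(c^{(2)})(x)$. On the other hand, $\lambda_\cC(c)(x)=q(c)(x^{[0]})x^{[1]}$, because $\lambda_\cC(c)$ is colinear. Thus $q\in\tQ$ and $\lambda_M=\omega^q_M\circ u_M$. Conversely, any $q\in\tQ$ is recovered from the family $\omega^q_M\circ u_M$ in this way.

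For $\xi\in\Nat(U,U)$, the same two instances of naturality give $\xi_{N\ot_A\cC}=N\ot_A\xi_\cC$ and $e_M\circ\xi_M=(M\ot_A\xi_\cC)\circ e_M$. So $\xi$ is determined by $\xi_\cC$, and the case $M=\cC$ shows that $\xi_\cC$ is left $\cC$-colinear. Conversely, for $w\in{}^\cC\End^\cD(\cC)$, the maps $M\ot_A w$ and $M\ot_A\cC\ot_A w$ commute with both parallel arrows in \eqref{eq:fork}. They induce a natural endomorphism of $UM$, which is $w$ for $M=\cC$.

Finally, \eqref{eq:connecting} follows by evaluating the two composites of the transformations \eqref{eq:J} at $\cC$ and at $\Sigma$, respectively.
\end{proof}

For a $k$-linear functor $X:\cM^\cC\to\cM^\cD$, consider the natural transformation
$$
\theta^X:G_{X\Sigma}\to X,\qquad \theta^X_M(f\ot_T y)=Xf(y).
$$
It is natural and additive in $X$, and $\theta^V$ is an isomorphism. We write $\theta=\theta^U$. Its component at $N\ot_A\cC$ is
$$
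\overline{\can}_N:=\can_N\circ\big(\Hom_A(\Sigma,N)\ot_T u_\Sigma\big):\ \Hom_A(\Sigma,N)\ot_T\bS\to N\ot_A\cC .
$$

The following lemma takes over the role played by purity in \cite{BV}.

\begin{lemma}\label{lem:key}
Let $W$ be a direct summand of the $T$-$\cD$ bicomodule $(T\ot_L\cD)^s$, and let $w:W\to\Sigma$ be a left $T$-linear admissible map. Suppose that
$$
\can_N\circ\big(\Hom_A(\Sigma,N)\ot_T w\big):\Hom_A(\Sigma,N)\ot_T W\to N\ot_A\cC
$$
is bijective for all $N\in\cM_A$. Then $\widehat w:W\to\bS$ is an isomorphism of $T$-$\cD$ bicomodules and $\theta$ is a natural isomorphism.
\end{lemma}

\begin{proof}
The uniqueness in Proposition \ref{prop:U} (1) shows that $\widehat w$ is left $T$-linear. So there is a natural transformation
$$
\beta:G_W\to U,\qquad \beta_M=\theta_M\circ\big(\Hom^\cC(\Sigma,M)\ot_T\widehat w\big).
$$
By assumption, $\beta$ is an isomorphism at every $N\ot_A\cC$, hence at the second and third terms of \eqref{eq:fork}.

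The functor $V$ is the composite of $\Hom^\cC(\Sigma,-):\cM^\cC\to\cM_L$ and the right adjoint functor $-\ot_L\cD:\cM_L\to\cM^\cD$. Both preserve equalizers, so $V$ takes \eqref{eq:fork} to an equalizer in $\cM^\cD$. This property passes to finite direct sums and to retracts of functors, hence to $G_W$. It holds for $U$ by Proposition \ref{prop:U} (2). Therefore $\beta_M$ is an isomorphism for all $M$. In particular, so is $\beta_\Sigma=\widehat w$, and then so is $\theta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\cD:L)$ be any right extension of $(\cC:A)$, and let $\Sigma$ be any $L$-$\cC$ bicomodule.
\begin{enumerate}
\item For a positive integer $s$, the following are equivalent.
\begin{enumerate}
\item There are $j_1,\dots,j_s\in P$ and $q_1,\dots,q_s\in\tQ$ with $\sum_\ell q_\ell\bd j_\ell=\id_\cC$.
\item The map $\overline{\can}_N$ is bijective for all $N\in\cM_A$, and $\bS$ is a direct summand of the $T$-$\cD$ bicomodule $(T\ot_L\cD)^s$.
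\end{enumerate}
Thus $\bd$ is surjective if and only if {\rm(b)} holds for some $s$. In this case
$$
\theta_M:\Hom^\cC(\Sigma,M)\ot_T\bS\to UM
$$
is bijective for all $M\in\cM^\cC$.
\item The context \eqref{eq:context} is strict if and only if {\rm(b)} holds for some $s$ and the $T$-$\cD$ bicomodule $T\ot_L\cD$ is a direct summand of $\bS^{\,z}$ for some $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(1)} By Proposition \ref{prop:explicit}, (a) says that $U$ is a retract of $V^s$. If so, then $\theta$ is a retract of the isomorphism $\theta^{V^s}$, hence an isomorphism. Evaluating $\theta$ at $N\ot_A\cC$ and the retraction at $\Sigma$, we get (b).

Conversely, assume (b). Lemma \ref{lem:key}, applied to $W=\bS$ and $w=u_\Sigma$, shows that $U\cong G_{\bS}$. This is a retract of $G_{(T\ot_L\cD)^s}\cong V^s$.

\underline{(2)} We may assume that $\bd$ is surjective, so that $U\cong G_{\bS}$. The map $\wdi$ is surjective if and only if $V\cong G_{T\ot_L\cD}$ is a retract of some $U^z$. If it is, evaluation at $\Sigma$ shows that $T\ot_L\cD$ is a retract of $\bS^{\,z}$. The converse follows because $G_W$ is functorial and additive in $W$.
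\end{proof}

One cannot replace $\bS$ by $\Sigma$ in Theorem \ref{thm:main}; see Example \ref{ex:notGalois}. We now determine when the two agree.

\begin{definition}
A right $\cD$-coaction on $\Sigma$ is {\em compatible} if $\varrho^\Sigma$ and all elements of $T$ are $\cD$-colinear.
\end{definition}

\begin{theorem}\label{thm:compatible}
For any coring extension, any $L$-$\cC$ bicomodule $\Sigma$ and any positive integer $s$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has a compatible coaction, and there are $j_1,\dots,j_s\in{}_L\Hom^\cD(\cD,\Sigma)$ and $q_1,\dots,q_s\in\tQ$ with $\sum_\ell q_\ell\bd j_\ell=\id_\cC$.
\item[(b)] $\Sigma$ is a Galois comodule, and it has a compatible coaction which makes it a direct summand of the $T$-$\cD$ bicomodule $(T\ot_L\cD)^s$.
\item[(c)] The conditions in Theorem \ref{thm:main} (1) hold and $u_\Sigma$ is bijective.
\end{enumerate}
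In this case the compatible coaction is unique, $u_\Sigma$ is an isomorphism of $T$-$\cD$ bicomodules, and $P={}_L\Hom^\cD(\cD,\Sigma)$.
\end{theorem}

\begin{proof}
For a compatible coaction, the identity map of $\Sigma$ is admissible. It lifts to a section $\sigma:\Sigma\to\bS$ of $u_\Sigma$, which is a map of $T$-$\cD$ bicomodules.

If $u_\Sigma$ is bijective, then $\Sigma$ inherits a compatible coaction from $\bS$. For any compatible coaction we then have $\sigma=u_\Sigma^{-1}$, which proves the final assertions. By Theorem \ref{thm:main}, (c) therefore implies (a) and (b). For the converse implications it suffices, by the same theorem, to show that $\sigma$ is bijective.

Under (b), this is Lemma \ref{lem:key} for $W=\Sigma$ and $w=\id_\Sigma$. Under (a), we have $\widehat\jmath_\ell=\sigma\circ j_\ell$. So the component at $\Sigma$ of the first transformation in \eqref{eq:J} is $t\ot_L d\mapsto\sigma(t(j_\ell(d)))$. The identity of $\bS$ is a sum of maps factoring through these components. Hence the injective map $\sigma$ is onto.
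\end{proof}

\section{Weak and strong structure theorems}\label{sec:str}

Throughout this section, $\Sigma$ satisfies the equivalent conditions of Theorem \ref{thm:compatible} for some $s$, and we identify $\bS$ with $\Sigma$. For a pure extension this just means that $\bd$ is surjective. We study the adjoint functors
$$
-\ot_T\Sigma:\cM_T\to\cM^\cC\qquad\text{and}\qquad\Hom^\cC(\Sigma,-):\cM^\cC\to\cM_T ,
$$
with unit $\eta_N(n)(x)=n\ot_T x$ and counit $\varepsilon_M(f\ot_T x)=f(x)$.

\begin{theorem}[Weak Structure Theorem]\label{thm:weak}
For $M\in\cM^\cC$, the counit $\varepsilon_M$ is bijective if and only if $u_M$ is. Moreover, the following are equivalent.
\begin{enumerate}
\item[(a)] The functor $\Hom^\cC(\Sigma,-)$ is fully faithful.
\item[(b)] The map $u_M$ is bijective for all $M\in\cM^\cC$.
\item[(c)] The coring extension is functorial.
\end{enumerate}
\end{theorem}

\begin{proof}
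By naturality of $u$, we have $\varepsilon_M=u_M\circ\theta_M$. Since $\theta_M$ is bijective by Theorem \ref{thm:main}, this proves the first claim and (a)$\Leftrightarrow$(b). The implication (b)$\Rightarrow$(c) is in Proposition \ref{prop:U} (3).

\underline{(c)$\Rightarrow$(b)} Let $U'$ be a functor as in the definition of a functorial extension. The maps $c\mapsto n\ot_A c$ are $\cD$-colinear from $\cC$ to $U'(N\ot_A\cC)$. So the $L$-action and the coaction of $U'(N\ot_A\cC)$ are those of the factor $\cC$. Hence $\varrho^M:U'M\to M\ot_A\cC$ is $\cD$-colinear, that is, the identity map $U'M\to M$ is admissible. It lifts to a section $\sigma_M:U'M\to UM$ of $u_M$. By uniqueness of lifts, $\sigma_M$ is natural in $M$. Since $\sigma_\Sigma=u_\Sigma^{-1}$, we get
$$
\theta_M(f\ot_T x)=Uf\big(\sigma_\Sigma(x)\big)=\sigma_M\big(f(x)\big).
$$
As $\theta_M$ is onto, so is $\sigma_M$. Thus $u_M$ is bijective.
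\end{proof}

Let $I$ be the two-sided ideal of $T$ generated by all $\omega^q_\Sigma(x)$, for $q\in\tQ$ and $x\in\Sigma$. By naturality, $\omega^q_\Sigma$ is left $T$-linear. So $I$ consists of sums of elements $\omega^q_\Sigma(x)t$.

\begin{theorem}[Strong Structure Theorem]\label{thm:strong}
\leavevmode
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item The functor $-\ot_T\Sigma$ is fully faithful.
\item If $N\in\cM_T$ and $N\ot_T\Sigma=0$, then $N=0$.
\item $I=T$.
\end{enumerate}
\item The functor $-\ot_T\Sigma$ is an equivalence if and only if the coring extension is functorial and $I=T$.
\item If the context \eqref{eq:context} is strict, then $I=T\epsilon_\cD(\cD)T$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{(1)} Clearly (a) implies (b). Take $j_\ell$ and $q_\ell$ as in Theorem \ref{thm:compatible} (a). By \eqref{eq:J},
$$
x=\sum_\ell\omega^{q_\ell}_\Sigma(x_{[0]})\big(j_\ell(x_{[1]})\big)\qquad\text{for all }x\in\Sigma .
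$$
Hence $I\Sigma=\Sigma$, that is, $(T/I)\ot_T\Sigma=0$. So (b) implies (c).

For (c)$\Rightarrow$(a) we argue as in \cite[Theorem 2.6]{BV}. Write $1_T=\sum_i\omega^{i}_\Sigma(x_i)t_i$, where each $\omega^i$ is of the form $\omega^q$. Define
$$
\eta'_N:\Hom^\cC(\Sigma,N\ot_T\Sigma)\to N,\qquad \zeta\mapsto\sum_i(N\ot_T\omega^i_\Sigma)\big(\zeta(x_i)\big)\,t_i .
$$
Then $\eta'_N\circ\eta_N=\id$. Naturality of $\omega^i$ with respect to the maps $\eta_N(n)$ gives $\eta_N\circ(N\ot_T\omega^i_\Sigma)=\omega^i_{N\ot_T\Sigma}$. Using naturality with respect to $\zeta$, we conclude that
$$
\eta_N\big(\eta'_N(\zeta)\big)=\sum_i\omega^i_{N\ot_T\Sigma}\big(\zeta(x_i)\big)\circ t_i=\sum_i\zeta\circ\omega^i_\Sigma(x_i)\circ t_i=\zeta .
$$

\underline{(2)} Combine part (1) with Theorem \ref{thm:weak}.

\underline{(3)} Right $L$-linearity gives $\omega^q_\Sigma(x)=\omega^q_\Sigma(x_{[0]})\epsilon_\cD(x_{[1]})$, so $I\subseteq T\epsilon_\cD(\cD)T$. If $\wdi$ is surjective, then $\epsilon_\cD(-)1_T$ is a sum of elements $j\wdi q$. By \eqref{eq:connecting}, these take values in $I$.
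\end{proof}

\section{Cleft bicomodules}\label{sec:cleft}

With the context \eqref{eq:context} at hand, \cite[Definition 5.1]{BV} makes sense for any coring extension.

\begin{definition}
An $L$-$\cC$ bicomodule $\Sigma$ is {\em weak cleft} if $q\bd j=\id_\cC$ for some $j\in P$ and $q\in\tQ$. It is {\em cleft} if they can be chosen such that also $j\wdi q=\epsilon_\cD(-)1_T$.
\end{definition}

Weak cleft bicomodules are characterized by the case $s=1$ of Theorem \ref{thm:main} (1). For cleft ones we obtain the following extension of \cite[Corollary 5.3]{BV}.

\begin{corollary}\label{cor:cleft}
\leavevmode
\begin{enumerate}
\item $\Sigma$ is cleft if and only if all maps $\overline{\can}_N$ are bijective and $\bS\cong T\ot_L\cD$ as $T$-$\cD$ bicomodules.
\item Suppose that $\Sigma$ has a compatible coaction. Then $\Sigma$ is cleft via a $\cD$-colinear map $j$ if and only if it is Galois and has the normal basis property, that is, $\Sigma\cong T\ot_L\cD$ as $T$-$\cD$ bicomodules.
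\end{enumerate}
\end{corollary}

\begin{proof}
Cleftness means that $U\cong V$. By Theorem \ref{thm:main}, each side of (1) implies $U\cong G_{\bS}$. Moreover, $G_{\bS}\cong G_{T\ot_L\cD}$ if and only if $\bS\cong T\ot_L\cD$. This proves (1). By Theorem \ref{thm:compatible}, each side of (2) implies that $u_\Sigma$ is an isomorphism, so (2) follows from (1).
\end{proof}

The context of a cleft bicomodule is strict. Hence Theorems \ref{thm:weak} and \ref{thm:strong} yield the following.

\begin{corollary}\label{cor:str}
Let $\Sigma$ be a Galois comodule with a compatible coaction and the normal basis property.
\begin{enumerate}
\item $\Hom^\cC(\Sigma,-)$ is fully faithful if and only if the extension is functorial.
\item $-\ot_T\Sigma$ is fully faithful if and only if $T\epsilon_\cD(\cD)T=T$.
\end{enumerate}
In particular, for a cleft bicomodule of a pure extension, the Strong Structure Theorem holds if and only if $T\epsilon_\cD(\cD)T=T$.
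\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Comparison of the hypotheses}
In this subsection $k$ is a field and $A=k$. The sufficient condition in \cite[Theorem 4.6]{BV} is that $\sum_i v_i(d_i)=1_T$ for some $v_i\in{}_L\Hom_L(\cD,T)$ and $d_i\in\cD$. The first example shows that it is not necessary, and that cleftness alone is not sufficient.

\begin{example}
Let $L=k\times k$ and $e=(1,0)$. Let $\cD=Le$, with coproduct $e\mapsto e\ot_L e$ and the inclusion as counit. It is an extension of $\cC=k$, via $\tau_\cC(1)=1\ot_L e$. This extension is pure, since $L$ is semisimple.

Let $\Sigma$ be a vector space on which $e$ acts as a projection of rank one. Then $T=\End_k(\Sigma)$ and $T\ot_L\cD=Te\cong\Sigma$. Also $\Hom_k(\Sigma,N)\ot_T Te\cong\Hom_k(e\Sigma,N)\cong N$, so $\Sigma$ is Galois, hence cleft. The ideal $T\epsilon_\cD(\cD)T=TeT$ consists of the operators of finite rank. Thus the Strong Structure Theorem holds exactly when $\dim\Sigma<\infty$. On the other hand, any $v\in{}_L\Hom_L(\cD,T)$ takes values in $eTe$. So the condition of \cite{BV} holds only when $\dim\Sigma=1$.
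\end{example}

For the next two examples, put $B=k[x]/(x^2)$. Let $\cD_0=B\oplus kd$ be the $B$-coring in which $xd=dx=0$, the element $1$ is grouplike, $\Delta(d)=d\ot_B1+1\ot_B d$ and $\epsilon(d)=0$.

\begin{example}[A cleft bicomodule which is not Galois]\label{ex:notGalois}
Let $L=B\times k$, and regard $\cD=\cD_0$ as an $L$-coring on which the second factor of $L$ acts as zero. Let $\cC=\Hom_k(\cD,k)\ot_L\cD$ be the comatrix coalgebra \cite{EG} of the left $L$-module $\cD$. Its dual algebra is $\Lambda={}_L\End(\cD)$, so $\cC$-comodules are left $\Lambda$-modules. Applying $\Delta_\cD$ to the second factor makes $\cD$ a right extension of $\cC$. The tautological $\cC$-coaction on $\cD$ is $\cD$-colinear.

Consider the one-dimensional $\Lambda$-module $K=(kx+kd)/kx$. Let $p\in\Lambda$ be the projection onto $B$ along $kd$, and let $n\in\Lambda$ be given by $n(1)=0$ and $n(d)=x$. Both annihilate $K$. Since $\cD=\Lambda1$ and $p(1)=1$, we have $\Hom_\Lambda(\cD,K)=0$ and $\End_\Lambda(\cD)=B$. Since $\ker p\cap\ker n=0$, we have $\Hom_\Lambda(K,\cD)=0$. So $\Sigma=\cD\oplus K$ is an $L$-$\cC$ bicomodule with $T=L$.

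The inclusion of $W=\cD=T\ot_L\cD$ into $\Sigma$ is admissible, and $\Hom_k(\Sigma,N)\ot_T W=N\ot_k\cC$. By Lemma \ref{lem:key}, $\bS\cong T\ot_L\cD$ and $\theta$ is an isomorphism. Thus $\Sigma$ is cleft. But $\Sigma^*\ot_T\Sigma\cong\cC\oplus k$, so $\Sigma$ is not Galois.
\end{example}

\begin{example}[A functorial extension which is not pure]
Let $L=B$, and let $\cD=B\oplus\cD_0$ be the direct sum of the trivial $B$-coring and $\cD_0$. Let $\cC$ be the coalgebra dual to $B$, so that $\cM^\cC=\cM_B$. Every $B$-module is a $\cD$-comodule via the summand $B$. This makes $\cD$ a functorial extension of $\cC$. The comodule $\Sigma=B$ satisfies Theorem \ref{thm:compatible} (b), so Theorem \ref{thm:weak} applies to it.

The extension is not pure. Indeed, the coaction of the simple comodule is the embedding of $k$ as the socle of $\cC\cong B$. It becomes zero under $-\ot_B k$, and $k$ is a direct summand of the left $B$-module $\cD\ot_B\cD$.
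\end{example}

\subsection{Cleft extensions by a Hopf algebroid}
We use the conventions of \cite[Section 2]{BB}. A Hopf algebroid $\cH$ consists of a left bialgebroid $\cH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid $\cH_R=(H,R,s_R,t_R,\gamma_R,\pi_R)$ and an antipode $S$. Each of the two underlying corings is a right extension of the other, and $\cH$ is {\em pure} if both extensions are. A right $\cH$-comodule carries an $\cH_R$-coaction and an $\cH_L$-coaction, each of them colinear for the other.

Let $A$ be a right $\cH$-comodule algebra and let $T$ be its subalgebra of $\cH_R$-coinvariants. Consider the $A$-coring $\cC=A\ot_R H$. Its comodules are the relative Hopf modules over the bialgebroid $\cH_R$, and $\End^\cC(A)\cong T$. The $L$-coring $\cD=(H,\gamma_L,\pi_L)$ is a right extension of $\cC$, via $A\ot_R\gamma_L$. Assume that
\begin{enumerate}
\item[(i)] the map $\can:A\ot_T A\to A\ot_R H$, $a\ot_T a'\mapsto aa'^{[0]}\ot_R a'^{[1]}$, is bijective;
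\item[(ii)] $T$ is an $L$-ring, and $A\cong T\ot_L H$ as left $T$-modules and right $\cH_L$-comodules.
\end{enumerate}
Every $\cH$-cleft extension $T\subseteq A$ has these properties \cite[Section 3]{BB}. In particular, they hold for $A=H$ and $T=s_L(L)$. In that case (ii) is trivial, and $\can$ has the inverse $a\ot_R h\mapsto aS(h_{(1)})\ot_T h_{(2)}$.

\begin{theorem}\label{thm:hgd}
Under assumptions {\rm(i)} and {\rm(ii)}, $A$ is a cleft $L$-$\cC$ bicomodule and the functor $-\ot_T A:\cM_T\to\cM^\cC$ is fully faithful. The following are equivalent.
\begin{enumerate}
\item[(a)] The functor $\Hom^\cC(A,-)$ is fully faithful.
\item[(b)] The functor $-\ot_T A$ is an equivalence.
\item[(c)] The extension $\cD$ of $\cC$ is functorial.
\item[(d)] The extension $\cD$ of $\cC$ is pure.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\cC$-coaction of $A$ is its $\cH_R$-coaction, which is $\cH_L$-colinear. By (ii), the $\cH_L$-coaction is left $T$-linear, so it is compatible. By (i), $A$ is a Galois comodule. Moreover, $\pi_L$ is onto. Corollaries \ref{cor:cleft} and \ref{cor:str} give the first two assertions and the equivalence of (a), (b) and (c). Proposition \ref{prop:U} (3) gives (d)$\Rightarrow$(c).

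\underline{(b)$\Rightarrow$(d)} We may assume that $M=N\ot_T A$. Put $X=A\ot_L H\ot_L H$. The map $\can$ is an isomorphism of $A$-corings, and it is right $L$-linear. So it identifies the image of \eqref{eq:fork} under $-\ot_L H\ot_L H$ with
\begin{equation}\label{eq:Amitsur}
N\ot_T X\xrightarrow{\ \iota\ }N\ot_T A\ot_T X\rightrightarrows N\ot_T A\ot_T A\ot_T X .
\end{equation}
Here $\iota(n\ot x)=n\ot1\ot x$, and the parallel arrows are
$$
\partial_0(n\ot a\ot x)=n\ot1\ot a\ot x,\qquad \partial_1(n\ot a\ot x)=n\ot a\ot1\ot x .
$$
Since $A$ is an $\cH_L$-comodule algebra, $X$ is a left $A$-module via
$$
a\,(a'\ot_L h\ot_L h')=a_{[0]}a'\ot_L a_{[1]}h\ot_L a_{[2]}h' .
$$
This extends the given $T$-action, because $t_{[0]}\ot_L t_{[1]}=t\ot_L1$ for $t\in T$. Put $r(n\ot a\ot x)=n\ot ax$ and $r'(n\ot a\ot a'\ot x)=n\ot a\ot a'x$. Then $r\circ\iota=\id$, $r'\circ\partial_1=\id$ and $r'\circ\partial_0=\iota\circ r$. Thus \eqref{eq:Amitsur} is a split equalizer of $k$-modules.
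\end{proof}

\subsection{A Hopf algebroid which is not pure}
Let $k$ be a field. We shall use the following description of Hopf algebroids with bijective antipode \cite[Definition 4.1 and Proposition 4.2]{BSz}. Let $\cH_L$ be a left bialgebroid, and let $S$ be an algebra anti-automorphism of $H$ such that $S\circ t_L=s_L$ and, for all $h\in H$,
\begin{align}
S(h_{(1)})_{(1')}h_{(2)}\ot_L S(h_{(1)})_{(2')}&=1\ot_L S(h),\label{eq:S1}\\
S^{-1}(h_{(2)})_{(1')}\ot_L S^{-1}(h_{(2)})_{(2')}h_{(1)}&=S^{-1}(h)\ot_L1.\label{eq:S2}
\end{align}
Then $\cH_L$ and $S$ belong to a Hopf algebroid, in which
\begin{equation}\label{eq:gammaR}
\gamma_R(S(h))=S(h_{(2)})\ot_R S(h_{(1)}) .
\end{equation}

Let $L$ be the Kronecker algebra. It has a basis $p_1,p_2,a,b$, where $p_1$ and $p_2$ are orthogonal idempotents with sum $1$, and $a=p_1ap_2$, $b=p_1bp_2$. Its dual $L^*=\Hom_k(L,k)$ is a bimodule via $(l\phi l')(y)=\phi(l'yl)$.

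\begin{lemma}\label{lem:Kronecker}
$L^*\ot_L L^*=0$.
\end{lemma}

\begin{proof}
The dual basis satisfies $p_1^*=aa^*=bb^*$ and $p_2^*=a^*a=b^*b$. Each element $\phi$ of the dual basis is annihilated from the right by $a$ or by $b$, and likewise from the left. Hence $\phi\ot_L p_1^*=0$ and $p_2^*\ot_L\phi=0$. In the remaining tensor products of basis elements, the first factor lies in $\{p_1^*,a^*,b^*\}\subset L^*p_1$ and the second one in $\{p_2^*,a^*,b^*\}\subset p_2L^*$. They vanish, since $p_1p_2=0$.
\end{proof}

Let $E=E_0\oplus E_1$ be the graded algebra with $E_0=L$, $E_1=L^*$ and $E_1E_1=0$. We put $E_i=0$ for $i\geq2$. Define $\tr(l+\phi)=\phi(1)$ and $\langle y,z\rangle=\tr(yz)$. This is a non-degenerate symmetric bilinear form on $E$, which pairs $E_0$ with $E_1$. Let
$$
H=H_0\times H_1,\qquad H_i=\End_k(E_i),
$$
be the algebra of degree preserving linear endomorphisms of $E$, and let $e_i$ be the unit of $H_i$. For $l\in L$, $h\in H$ and $y,z\in E$, put
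$$
s_L(l)(y)=ly,\qquad t_L(l)(y)=yl,\qquad \pi_L(h)=h(1),\qquad\langle S(h)(y),z\rangle=\langle y,h(z)\rangle .
$$
The formulae here and in \eqref{eq:gammaL} below are those of the endomorphism bialgebroids of Lu \cite{Lu} and of B\"ohm and Szlach\'anyi \cite[Section 3]{BSz}. What is particular to our situation is that the base is $E_0$ rather than $E$. This is made possible by Lemma \ref{lem:Kronecker}.

\begin{theorem}\label{thm:nonpure}
The above data extend to a Hopf algebroid $\cH$, with $H\cong M_4(k)\times M_4(k)$ and $S^2=\id$, which has the following properties.
\begin{enumerate}
\item $H_1$ is a right-right Hopf module over $\cH_R$ without non-zero coinvariants. Hence the Weak Structure Theorem fails for the cleft bicomodule $H$, and $-\ot_L H$ is not an equivalence from $\cM_L$ to the category of Hopf modules over $\cH_R$.
\item The $\cH_R$-comodule $H_1$ underlies no $\cH$-comodule, and the coring extension $\cH_L$ of $\cH_R$ is not functorial. In particular, $\cH$ is not pure.
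\end{enumerate}
\end{theorem}

\begin{proof}
\underline{The left bialgebroid.} The maps $s_L:L\to H$ and $t_L:L^{op}\to H$ are algebra maps with commuting ranges. They make $H$ an $L$-bimodule, with $(l\cdot h\cdot l')(y)=lh(y)l'$. In the decomposition $H_i=E_i\ot_k\Hom_k(E_i,k)$, both actions concern only the first factor. By Lemma \ref{lem:Kronecker}, multiplication
$$
E_{i_1}\ot_L\dots\ot_L E_{i_n}\to E_{i_1+\dots+i_n}
$$
is always bijective, both sides being zero if $i_1+\dots+i_n\geq2$. Therefore
$$
h_1\ot_L\dots\ot_L h_n\ \longmapsto\ \big(\,(y_1,\dots,y_n)\mapsto h_1(y_1)\cdots h_n(y_n)\,\big)
$$
identifies $H^{\ot_L n}$ with the space of $n$-linear maps $E^n\to E$ which preserve the total degree. So we may define $\gamma_L(h)=h_{(1)}\ot_L h_{(2)}$ by
\begin{equation}\label{eq:gammaL}
h_{(1)}(y)\,h_{(2)}(z)=h(yz).
\end{equation}

The maps $\gamma_L$ and $\pi_L$ are $L$-bilinear and unital. Both iterated coproducts of $h$ correspond to $(w,y,z)\mapsto h(wyz)$. Counitality is \eqref{eq:gammaL} for $y=1$ and for $z=1$. Both $h_{(1)}t_L(l)\ot_L h_{(2)}$ and $h_{(1)}\ot_L h_{(2)}s_L(l)$ correspond to $(y,z)\mapsto h(ylz)$, so $\gamma_L$ takes values in the Takeuchi product. It is multiplicative, since
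$$
h_{(1)}\big(h'_{(1)}(y)\big)\,h_{(2)}\big(h'_{(2)}(z)\big)=h\big(h'_{(1)}(y)h'_{(2)}(z)\big)=hh'(yz).
$$
Finally, $\pi_L(h\,s_L(\pi_L(h')))$, $\pi_L(h\,t_L(\pi_L(h')))$ and $\pi_L(hh')$ are all equal to $h(h'(1))$. Thus $\cH_L$ is a left bialgebroid.

\underline{The antipode.} Transposition $S$ is an involutive anti-automorphism of $H$ which interchanges $e_0$ and $e_1$. We have $S\circ t_L=s_L$, because $\langle yl,z\rangle=\langle y,lz\rangle$. The value of the left hand side of \eqref{eq:S1} at $(y,z)$ is $S(h_{(1)})\big(h_{(2)}(y)z\big)$. For any $w\in E$,
$$
\big\langle w,S(h_{(1)})\big(h_{(2)}(y)z\big)\big\rangle=\tr\big(h_{(1)}(w)h_{(2)}(y)z\big)=\langle h(wy),z\rangle=\langle w,y\,S(h)(z)\rangle .
$$
This proves \eqref{eq:S1}. The value of the left hand side of \eqref{eq:S2} at $(y,z)$ is $S(h_{(2)})\big(yh_{(1)}(z)\big)$, and
$$
\big\langle S(h_{(2)})\big(yh_{(1)}(z)\big),w\big\rangle=\tr\big(yh_{(1)}(z)h_{(2)}(w)\big)=\langle y,h(zw)\rangle=\langle S(h)(y)\,z,w\rangle .
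$$
This proves \eqref{eq:S2}. So we have a Hopf algebroid $\cH$.

\underline{(1)} The projection $e_0:E\to E_0$ is multiplicative, so $\gamma_L(e_0)=e_0\ot_L e_0$. By \eqref{eq:gammaR}, $\gamma_R(e_1)=e_1\ot_R e_1$. Hence
$$
\gamma_R(e_1h)=e_1h^{(1)}\ot_R e_1h^{(2)}\qquad\text{for all }h\in H .
$$
Since $H_1=e_1H$ is a direct summand of $H$ as a right $H$-module, it follows that $H_1$ is a Hopf submodule of $H$. Its coinvariants lie in those of $H$, that is, in $t_R(R)=s_L(L)$. But $s_L(l)(1)=l$, whereas all elements of $H_1$ annihilate $1\in E$. So $H_1$ has no non-zero coinvariants. For $\cC=H\ot_R H$ this means that $\Hom^\cC(H,H_1)=0$, and the counit $\varepsilon_{H_1}$ is not surjective. The bicomodule $H$ is cleft by Theorem \ref{thm:hgd}.

\underline{(2)} Take $0\neq\phi\in E_1$. The value of $\gamma_L(e_1)$ at $(1,\phi)$ is $\phi$, while all elements of $H_1\ot_L H$ vanish at $(1,\phi)$. Hence there is no $\cH_L$-coaction on $H_1$ for which the inclusion $H_1\to H$ is $\cH_L$-colinear. This inclusion is $\cH_R$-colinear, so the extension is not functorial. By Proposition \ref{prop:U} (3), it is not pure.

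Finally, the inclusion is the composite of the $\cH_R$-coaction of $H_1$ and the $\cH_L$-colinear map $\pi_R\ot_R H:H_1\ot_R H\to H$. So no $\cH_L$-coaction on $H_1$ makes the $\cH_R$-coaction colinear.
\end{proof}

\begin{remark}
Since $S$ is an isomorphism from $\cH_L$ to $(\cH_R)^{op}_{cop}$, the Fundamental Theorem also fails for left-left Hopf modules over $\cH_L$. This is the form in which it is stated in \cite[Theorem 4.2]{Bo}. On the other hand, \cite[Theorem 6.9]{BV} proves it for every Hopf algebroid, provided that Hopf modules are required to be $\cH$-comodules. Theorem \ref{thm:nonpure} shows that this requirement cannot be dropped. It cannot be dropped even for a finite dimensional Hopf algebroid with semisimple total algebra and involutive antipode.
\end{remark}

\end{document}
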